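\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{thmi}{Theorem}
\newtheorem{cori}{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\zero}{\mathbf 0}
\newcommand{\dxi}{\widehat{\xi}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{A short proof of the sharp benefit-to-cost rules\\ on regular graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chen [\textit{Ann. Appl. Probab.} \textbf{23} (2013) 637--664] computed the
fixation probability of cooperators on a finite regular graph, to first order
in the intensity of selection $w$, under death--birth updating and under
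imitation updating. We give a short and self-contained proof of this theorem,
with one argument for both mechanisms. We add an explicit quadratic form to the
number of cooperators and check that the sum is a martingale up to $O(w^2)$.
The check comes down to the factorization $I-R^2=(I-R)(I+R)$, where $R$ is the
neutral copying matrix. The proof uses no duality, no meeting or hitting times
of random walks and no perturbation formula for fixation probabilities.
\end{abstract}

\section{Introduction}\label{sec:intro}

The purpose of this paper is to give an elementary proof of the theorem of
Chen~\cite{Chen} which establishes, on regular graphs, the benefit-to-cost
rules predicted by Ohtsuki, Hauert, Lieberman and Nowak~\cite{OHLN}.

We first recall the model. Let $G=(\mathsf V,\mathsf E)$ be a connected simple
graph with $N$ vertices, $2\le N<\infty$, each having $k$ neighbors. A
configuration $\xi\in\{0,1\}^{\mathsf V}$ places a cooperator ($1$) or a
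defector ($0$) at every vertex. Two real numbers $b$ and $c$, of any sign, are
fixed throughout. A player receives $b$ from each cooperating neighbor, and a
cooperator pays $c$ for each of its $k$ neighbors. The \emph{fitness} of a
player is $1-w$ plus $w$ times its total payoff, where the \emph{intensity of
selection} $w\ge0$ is small. At each step a uniformly chosen vertex $x$ copies
the strategy of one of its candidates, drawn with probability proportional to
fitness. Under \emph{death--birth updating} the candidates are the neighbors of
$x$. Under \emph{imitation updating} they are the neighbors and $x$ itself. The
constant configurations $\one$ and $\zero$ are absorbing, and we want the
probability that the hitting time $\tau_{\one}$ of $\one$ is finite.

By pair approximation, the work~\cite{OHLN} predicts that weak selection on a
large graph favors cooperation when $b/c>k$ for the first mechanism, and when
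$b/c>k+2$ for the second. Cycles were treated exactly in~\cite{ON}, and graphs
with strong symmetry in~\cite{TDW}. Cox, Durrett and Perkins~\cite{CDP} proved a
version of the death--birth rule on $\mathbb Z^d$, $d\ge3$, by regarding the game
as a perturbation of the voter model. The result for all finite regular graphs
is the following. Write $\P^w_\nu$ for the law of the game with initial
distribution $\nu$, and $\mathbf u_n$ for the uniform distribution on
configurations with $n$ cooperators.

\begin{thmi}[{\cite[Theorem 1]{Chen}}]\label{thm:main}
Let $G$ be a finite, connected, simple $k$-regular graph with $N$ vertices, and
let $1\le n\le N-1$. The following expansions hold as $w\to0+$.
\begin{enumerate}
\item[\rm(1)] For death--birth updating,
\[
\P^w_{\mathbf u_n}(\tau_{\one}<\infty)=\frac nN
+w\,\frac{kn(N-n)}{2N(N-1)}
\Big[\Big(\frac bk-c\Big)(N-2)+b\Big(\frac2k-2\Big)\Big]+O(w^2).
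\]
\item[\rm(2)] For imitation updating,
\begin{align*}
\P^w_{\mathbf u_n}(\tau_{\one}<\infty)=\frac nN
&+w\,\frac{k(k+2)n(N-n)}{2(k+1)N(N-1)}\\
&\quad\times\Big[\Big(\frac b{k+2}-c\Big)(N-1)-\frac{(2k+1)b-ck}{k+2}\Big]
+O(w^2).
\end{align*}
\end{enumerate}
For the given $b$ and $c$, the constants in $O(w^2)$ depend only on $G$ and the
mechanism.
\end{thmi}

As in~\cite{Chen}, selection \emph{strongly favors} (resp., \emph{opposes})
cooperation if the probability above is larger (resp., smaller) than $n/N$ for
every $1\le n\le N-1$. The bracketed expressions do not involve $n$, and they are
affine in $N$ with slopes $b/k-c$ and $b/(k+2)-c$. So the benefit-to-cost rules
follow at once.

\begin{cori}[{\cite[Corollaries 1 and 2]{Chen}}]\label{cor:rules}
For all small $w>0$, selection strongly favors cooperation if the relevant
bracket in Theorem~\ref{thm:main} is positive, and strongly opposes it if the
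bracket is negative. For fixed $k,b,c$ and all large $N$, this sign is the sign
of $b-ck$ under death--birth updating and of $b-c(k+2)$ under imitation updating,
provided that the quantity in question is nonzero.
\end{cori}

We now discuss the earlier proofs. Those known to us have two stages. The first
expresses the coefficient of $w$ as an integral, over all times, of an
expectation for the neutral process; formulas of this kind go back
to~\cite{Rousset,LL}. The second evaluates the integral. In~\cite{Chen} the first
stage is a series expansion. The second uses duality with coalescing random
walks, an identity between meeting and hitting times, and an inversion from
Bernoulli initial laws to $\mathbf u_n$, with a separate calculation for each
mechanism. Chen, McAvoy and Nowak~\cite{CMN} shortened the second stage for
death--birth updating and extended it to every initial configuration. They start
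from the expansion of~\cite{Chen} and evaluate three voter model integrals by
duality and an identity from~\cite{CCC}. Allen et al.~\cite{Allen} use the same
expansion and a recursion for coalescence times to treat weighted graphs. McAvoy
and Allen~\cite{MA} give a short derivation of the first stage for a large class
of models, and reduce the second to a linear system for neutral sojourn times.
They recover the death--birth formula on regular graphs in their Section~8.2.1.
See~\cite{WLS} for a recent survey.

Our proof needs neither stage. We write down a candidate for the fixation
probability and test it on a single step of the chain. To first order, the drift
of the number of cooperators is a quadratic form in $\xi$ with matrix
$(I-R^2)U$, where $R$ is the neutral copying matrix and $U\xi$ is the vector of
payoffs. The neutral dynamics acts on a symmetric quadratic form with zero
diagonal through multiplication by $I-R$. So the drift is cancelled by a form
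built from $(I+R)U$, once its diagonal has been removed. On a regular graph this
diagonal is constant, and we remove it with a multiple of the all-ones matrix,
which $I-R$ annihilates.

\begin{rmk}\label{rmk:credit}
(1) Correcting a test function to cancel its leading drift is the classical
perturbed test function method; see~\cite{PSV}. A polynomial ansatz for the
first-order term of a fixation probability is used in~\cite{BWM} for
multi-allele Moran dynamics. The description of imitation updating by a copying
matrix with loops appears in~\cite{FMAN}, and the drift formula~\eqref{eq:sum} is
a matrix form of the competition between two-step neighbors in~\cite{Allen}.

(2) The proof passes through a formula for every initial configuration,
Theorem~\ref{thm:any}. For death--birth updating that formula is due
to~\cite{CMN}, which together with~\cite{MA} is the closest earlier work. Our
contribution is the matrix~\eqref{eq:M} and the direct verification in
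Lemma~\ref{lem:mg}. No result of the cited papers is used in the proof.
\end{rmk}

In Section~\ref{sec:vmp} we put both mechanisms in matrix form and state two
elementary facts about them. Section~\ref{sec:mg} contains the approximate
martingale. Theorem~\ref{thm:main} is deduced in Section~\ref{sec:first}, and the
two facts are checked in Section~\ref{sec:props}.

\section{Updating mechanisms}\label{sec:vmp}

We regard configurations as vectors in $\mathbb R^{\mathsf V}$, with inner product
$\ip fg=\sum_xf(x)g(x)$, and put $|\xi|=\ip\one\xi$ and $\dxi=\one-\xi$. Let $A$
be the adjacency matrix of $G$, $I$ the identity and $J$ the all-ones matrix.
Define
\begin{equation}\label{eq:UR}
U=bA-ckI,\qquad
R=\begin{cases}
A/k&\text{for death--birth updating},\\
(A+I)/(k+1)&\text{for imitation updating}.
\end{cases}
\end{equation}
Then $R$ is symmetric and $R\one=\one$. In configuration $\xi$ the payoffs form
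the vector $U\xi$, and the fitnesses form the vector $\rho=(1-w)\one+wU\xi$. We
assume that
\[
0\le w\le w_0:=\frac1{2(1+k|b|+k|c|)},
\]
so that $\frac12\le\rho\le\frac32$. Under either mechanism, one step of the chain
$(\xi_t)_{t\ge0}$ gives $x$ the strategy of $y$, where the pair $(x,y)$ is drawn
with probability
\begin{equation}\label{eq:step}
\frac1N\cdot\frac{R(x,y)\rho(y)}{(R\rho)(x)}.
\end{equation}
We write $\P^w_\xi$ and $\E^w_\xi$ when $\xi_0=\xi$, and $\tau$ for the hitting
time of $\{\zero,\one\}$. All $O(\cdot)$ terms below are uniform in
$w\in[0,w_0]$ and in the finitely many configurations $\xi$.

\begin{prop}\label{prop:drift}
The vector $v=N\,\E^w_\xi[\xi_1-\xi]$ satisfies
\begin{align}
v&=(R-I)\xi+O(w),\label{eq:v}\\
\ip\one v&=w\ip{\xi}{(I-R^2)U\xi}+O(w^2).\label{eq:sum}
\end{align}
\end{prop}

\begin{prop}\label{prop:time}
We have $\E^w_\xi[\tau]=O(1)$.
\end{prop}

Each takes a few lines to prove; see Section~\ref{sec:props}.

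\section{An approximate martingale}\label{sec:mg}

The matrix $(I+R)U$ is a linear combination of $I$, $A$ and $A^2$. These are
symmetric and have constant diagonals $1$, $0$ and $k$. Hence $(I+R)U$ is
symmetric, and its diagonal entries have a common value $\gamma$. Set
\begin{equation}\label{eq:M}
M=\gamma J-(I+R)U.
\end{equation}
Then $M$ is \emph{symmetric with zero diagonal}. Since $(R-I)J=0$ and
$U\one=k(b-c)\one$, it satisfies
\begin{align}
(R-I)M&=(I-R^2)U,\label{eq:key}\\
M\one&=\kappa\one,\qquad\text{where }\kappa=\gamma N-2k(b-c).\label{eq:kappa}
\end{align}

\begin{lem}\label{lem:mg}
The function $F(\xi)=|\xi|+\frac w2\ip{\dxi}{M\xi}$ satisfies
$\E^w_\xi[F(\xi_1)]-F(\xi)=O(w^2)$.
\end{lem}

\begin{proof}
The increment $\Delta=\xi_1-\xi$ has at most one nonzero coordinate and $M$ has
zero diagonal, so $\ip\Delta{M\Delta}=0$. By the symmetry of $M$ and
\eqref{eq:kappa},
\[
F(\xi_1)-F(\xi)=\ip\one\Delta+\frac w2\ip{M\dxi-M\xi}{\Delta}
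=\Big(1+\frac{w\kappa}2\Big)\ip\one\Delta-w\ip{M\xi}\Delta .
\]
Taking expectations and using Proposition~\ref{prop:drift} and the symmetry of
$R$, we get
\begin{align*}
N\big(\E^w_\xi[F(\xi_1)]-F(\xi)\big)
&=\Big(1+\frac{w\kappa}2\Big)\ip\one v-w\ip{M\xi}v\\
&=w\ip\xi{(I-R^2)U\xi}-w\ip{\xi}{(R-I)M\xi}+O(w^2).
\end{align*}
The two terms of order $w$ cancel by \eqref{eq:key}.
\end{proof}

\begin{thm}\label{thm:any}
Under either mechanism and for every configuration $\xi$,
\begin{equation}\label{eq:any}
\P^w_\xi(\tau_{\one}<\infty)=\frac{|\xi|}N+\frac w{2N}\ip{\dxi}{M\xi}+O(w^2).
\end{equation}
\end{thm}

\begin{proof}
By Lemma~\ref{lem:mg}, each step before time $\tau$ changes $F$ by at most $Cw^2$
in conditional mean, for a constant $C$. Later steps do not change $F$. So for
every $T\ge1$,
\[
\big|\E^w_\xi[F(\xi_T)]-F(\xi)\big|\le Cw^2\sum_{t=0}^{T-1}\P^w_\xi(\tau>t)
\le Cw^2\,\E^w_\xi[\tau].
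\]
By Proposition~\ref{prop:time}, the right-hand side is $O(w^2)$ and $\tau$ is
almost surely finite. Since $F(\zero)=0$ and $F(\one)=N$, bounded convergence
gives $\E^w_\xi[F(\xi_T)]\to N\P^w_\xi(\tau_{\one}<\infty)$ as $T\to\infty$.
Dividing by $N$ yields \eqref{eq:any}.
\end{proof}

\section{First-order approximations}\label{sec:first}

Under $\mathbf u_n$, the event $\{\xi(x)=0,\ \xi(y)=1\}$ has probability
$n(N-n)/[N(N-1)]$ for all $x\ne y$. The off-diagonal entries of $M$ sum to
$N\kappa$ by \eqref{eq:kappa}. Averaging \eqref{eq:any} therefore gives
\begin{equation}\label{eq:avg}
\P^w_{\mathbf u_n}(\tau_{\one}<\infty)
=\frac nN+w\,\frac{n(N-n)}{2N(N-1)}\,\kappa+O(w^2).
\end{equation}
It only remains to read off $\gamma$, and with it $\kappa$.

\subsection{Proof of Theorem \ref{thm:main}(1)}
Here $(I+R)U=(I+A/k)(bA-ckI)$ has diagonal entries $\gamma=b-ck$. Hence
\[
\kappa=(b-ck)N-2k(b-c)
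=k\Big[\Big(\frac bk-c\Big)(N-2)+b\Big(\frac2k-2\Big)\Big],
\]
and \eqref{eq:avg} is the asserted expansion.\qed

\subsection{Proof of Theorem \ref{thm:main}(2)}
Here $(I+R)U=\frac1{k+1}\big((k+2)I+A\big)(bA-ckI)$ has diagonal entries
$\gamma=\frac k{k+1}\big(b-c(k+2)\big)$. Hence
\begin{align*}
\kappa&=\frac k{k+1}\Big[\big(b-c(k+2)\big)N-2(k+1)(b-c)\Big]\\
&=\frac{k(k+2)}{k+1}
\Big[\Big(\frac b{k+2}-c\Big)(N-1)-\frac{(2k+1)b-ck}{k+2}\Big],
\end{align*}
and we conclude again by \eqref{eq:avg}.\qed

\section{Proofs of Propositions \ref{prop:drift} and \ref{prop:time}}
\label{sec:props}

\subsection{Proof of Proposition \ref{prop:drift}}
Products and quotients of vectors are taken coordinatewise. By \eqref{eq:step},
$v=R(\rho\xi)/R\rho-\xi$. Put $g=U\xi$. Substituting $\rho=(1-w)\one+wg$ and
using $R\one=\one$, we obtain the exact identity
\[
v=(R-I)\xi+w\,\frac{R(g\xi)-(Rg)(R\xi)}{R\rho}.
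\]
Since $1/R\rho=\one+O(w)$, this gives \eqref{eq:v}. Now sum over the vertices. As
$R$ is symmetric and $R\one=\one$, we have $\ip\one{Rf}=\ip\one f$ for every $f$.
So the first term sums to zero, and
\[
\ip\one v=w\big(\ip g\xi-\ip{Rg}{R\xi}\big)+O(w^2)
=w\ip\xi{(I-R^2)g}+O(w^2),
\]
which is \eqref{eq:sum}.\qed

\subsection{Proof of Proposition \ref{prop:time}}
If $\xi\ne\zero,\one$, then by connectedness some defector $x$ has a cooperating
neighbor $y$. By \eqref{eq:step} and $\frac12\le\rho\le\frac32$, the pair $(x,y)$
is drawn with probability at least $\delta=1/[3N(k+1)]$, and this adds a
cooperator. So from any configuration the chain is absorbed within $N$ steps with
probability at least $\delta^N$. The Markov property gives
$\P^w_\xi(\tau>jN)\le(1-\delta^N)^j$ for all $j\ge0$, and thus
$\E^w_\xi[\tau]\le N\delta^{-N}$ for all $w\in[0,w_0]$.\qed

\begin{thebibliography}{99}

\bibitem{Allen}
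Allen, B., Lippner, G., Chen, Y.-T., Fotouhi, B., Momeni, N., Yau, S.-T. and
Nowak, M.~A. (2017). Evolutionary dynamics on any population structure.
\textit{Nature} \textbf{544} 227--230.

\bibitem{BWM}
Braga, I., Wardil, L. and Martinez-Garcia, R. (2026). Fixation probabilities for
multi-allele Moran dynamics with weak selection. arXiv:2604.12004.

\bibitem{Chen}
Chen, Y.-T. (2013). Sharp benefit-to-cost rules for the evolution of cooperation
on regular graphs. \textit{Ann. Appl. Probab.} \textbf{23} 637--664.

\bibitem{CCC}
Chen, Y.-T., Choi, J. and Cox, J.~T. (2016). On the convergence of densities of
finite voter models to the Wright--Fisher diffusion. \textit{Ann. Inst. Henri
Poincar\'e Probab. Stat.} \textbf{52} 286--322.

\bibitem{CMN}
Chen, Y.-T., McAvoy, A. and Nowak, M.~A. (2016). Fixation probabilities for any
configuration of two strategies on regular graphs. \textit{Sci. Rep.} \textbf{6}
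39181.

\bibitem{CDP}
Cox, J.~T., Durrett, R. and Perkins, E.~A. (2013). Voter model perturbations and
reaction diffusion equations. \textit{Ast\'erisque} \textbf{349}.

\bibitem{FMAN}
Fotouhi, B., Momeni, N., Allen, B. and Nowak, M.~A. (2018). Conjoining
uncooperative societies facilitates evolution of cooperation. \textit{Nat. Hum.
Behav.} \textbf{2} 492--499.

\bibitem{LL}
Lessard, S. and Ladret, V. (2007). The probability of fixation of a single mutant
in an exchangeable selection model. \textit{J. Math. Biol.} \textbf{54} 721--744.

\bibitem{MA}
McAvoy, A. and Allen, B. (2021). Fixation probabilities in evolutionary dynamics
under weak selection. \textit{J. Math. Biol.} \textbf{82} 14.

\bibitem{OHLN}
Ohtsuki, H., Hauert, C., Lieberman, E. and Nowak, M.~A. (2006). A simple rule for
the evolution of cooperation on graphs and social networks. \textit{Nature}
\textbf{441} 502--505.

\bibitem{ON}
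Ohtsuki, H. and Nowak, M.~A. (2006). Evolutionary games on cycles.
\textit{Proc. R. Soc. B} \textbf{273} 2249--2256.

\bibitem{PSV}
Papanicolaou, G.~C., Stroock, D. and Varadhan, S.~R.~S. (1977). Martingale
approach to some limit theorems. In \textit{Papers from the Duke Turbulence
Conference}. Duke Univ., Durham, NC.

\bibitem{Rousset}
Rousset, F. (2003). A minimal derivation of convergence stability measures.
\textit{J. Theoret. Biol.} \textbf{221} 665--668.

\bibitem{TDW}
Taylor, P.~D., Day, T. and Wild, G. (2007). Evolution of cooperation in a finite
homogeneous graph. \textit{Nature} \textbf{447} 469--472.

\bibitem{WLS}
Wang, C., Li, X. and Szolnoki, A. (2026). The mathematical journey of spatial
reciprocity. arXiv:2610.35161.

\end{thebibliography}

\end{document}
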